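\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\diam}{diam}
\newcommand{\dive}{\mathrm{div}}
\newcommand{\cH}{\mathcal H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{Assumpt}{Assumption}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A short proof of the lower bound on random divergence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Goldsborough and Sisto showed that, in a group with an $f$-divergent element, the divergence at the endpoints of two independent $n$-step random walks, or suitable Markov chains, exceeds $nf(n/C)/C$ outside an event of exponentially small probability. We give a short proof, which compares a detour with a geodesic ending at an early position of one of the chains. We also show that one of the two probabilistic hypotheses of the theorem implies the other, and we verify it for random walks directly from Kesten's estimate.
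\end{abstract}

\maketitle

\section{Introduction}

The divergence of a group records how long a path has to be in order to join two points while keeping out of a large ball. This quasi-isometry invariant goes back to Gromov \cite{Gro93} and Gersten \cite{Ger94a}. It is quadratic for graph manifold groups \cite{Ger94b}, for most mapping class groups \cite{Beh06,DR09} and for one-ended right-angled Artin groups that are not products \cite{BC12}. It is exponential for finitely presented one-ended relatively hyperbolic groups \cite{Sis12}.

Divergence is a supremum over pairs of points. Goldsborough and Sisto \cite{GS23} considered random pairs instead, and found a lower bound in terms of $f$-divergent elements (the definitions are in Section \ref{sec:f_div}). For random walks it reads as follows.

\begin{thm}[\cite{GS23}]\label{thm:intro}
Suppose that $G$ has an $f$-divergent element. Let $(w_n)$, $(z_n)$ be independent copies of a random walk whose driving measure has finite support generating $G$ as a semigroup. For each $\delta\in(0,1)$ there is $C>0$ such that, for all $n$,
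\[
\PP\big[\dive(w_n,z_n,1,\delta)>nf(n/C)/C\big]\geq 1-Ce^{-n/C}.
\]
\end{thm}

Their main theorem, \cite[Theorem 3.3]{GS23}, gives the same bound for all Markov chains that satisfy two conditions, which we call progress and small overlap. In this paper we give a short proof of it in that generality, see Theorem \ref{thm:main}, together with short verifications of the two conditions. The applications in \cite{GS23} then follow as they do there.

\begin{cor}[{\cite[Theorems 1.1 and 1.2]{GS23}}]\label{cor:intro}
Let $G$ be a finitely generated acylindrically hyperbolic group, and let $(w_n)$, $(z_n)$, $\delta$ be as above. Then $\PP[\dive(w_n,z_n,1,\delta)\geq\varphi(n)]\to1$ for some superlinear $\varphi$. One can take $\varphi$ equivalent to the divergence of $G$ in these cases:
\begin{itemize}
\item $G$ is finitely presented, one-ended, and hyperbolic relative to subgroups of infinite index;
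\item $G=\pi_1(M)$ for a non-geometric graph manifold $M$;
\item $G$ is the mapping class group of a closed oriented surface of genus $\geq2$;
\item $G$ is a non-cyclic right-angled Artin group on a connected graph that is not a join.
\end{itemize}
In the first two cases this also holds for the tame Markov chains of \cite{GS21}.
\end{cor}

As in \cite{GS23}, we count the translates of the axis of the $f$-divergent element that a detour from $z_n$ to $w_n$ has to cross. The bulk of \cite[Section 5]{GS23} serves to show that linearly many of these crossings take place over a small ball around the basepoint, and it uses a first-passage decomposition and a series of geometric lemmas. We never locate the crossings. Instead, we take a geodesic from the basepoint to $w_m$, where $m$ is a small fixed fraction of $n$. It stays far from the detour because jumps are bounded, and a union bound over five events shows that the two paths cross linearly many common axes. Two paths that are far apart cannot both cross the same axis cheaply (Lemma \ref{lem:two_paths}). The geodesic is too short to absorb the total cost, so the detour is long.

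The two conditions also become easier to check. A first moment estimate and Azuma's inequality show that small overlap implies progress, for random walks and Markov chains alike. For random walks, small overlap comes from a telescoping argument and non-amenability. Projection complexes, their acylindricity, and the drift and shadow estimates of \cite{MT18}, all used in \cite[Section 4]{GS23}, are not needed. Apart from basic hyperbolic geometry, the proofs of Theorems \ref{thm:intro} and \ref{thm:main} quote only Azuma's inequality, Kesten's estimate, and the projections of \cite{BBF15,BBFS19}, in terms of which the theorem of \cite{GS23} is stated.

Several ideas are borrowed. Cutting a path into disjoint crossings is from \cite[Lemma 5.4]{GS23}. A lower bound on the lengths of two distant paths, for acylindrical actions and with distance in the hyperbolic space in place of a count of axes, is \cite[Proposition 10.4]{MS20}; this is the closest precedent for Lemma \ref{lem:two_paths}. Deducing linear progress from a gain over blocks of fixed length follows \cite{MS20,GS21,GS23}, and non-amenability is used in \cite[Section 5]{GS21} to keep a chain away from fixed cosets. Other approaches to the axes crossed by a random element include pivoting \cite{Gou22,CCHR23} and, for counting measures, \cite{DY26}. Further Markov chains to which the theorem applies are found in \cite{GHPS25}.

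\subsection*{Outline}
Section \ref{sec:f_div} recalls $f$-divergent elements and the associated projections. In Section \ref{sec:statements} we state the main results and prove two lemmas on projections. Section \ref{sec:probability} verifies the two conditions. Section \ref{sec:main_proof} contains the proof of Theorem \ref{thm:main}, which is independent of Section \ref{sec:probability}, and ends with the applications.

\section{$f$-divergence}\label{sec:f_div}

\subsection{Definitions}
Throughout, $G$ is a finitely generated group with a word metric $d$. A path is an edge path in the Cayley graph, viewed as a sequence of vertices, and $\ell$ denotes its length.

\begin{defn}
Let $\delta\in(0,1)$ and $r=d(p,\{x,y\})>0$. Then $\dive(x,y,p,\delta)\in[0,\infty]$ is the infimal length of a path from $x$ to $y$ that avoids the ball $B(p,\delta r)$.
\end{defn}

We fix a non-elementary action of $G$ on a geodesic hyperbolic space $X$, a basepoint $x_0\in X$ and a loxodromic element $g$. We also fix an \emph{$X$-projection} $\pi\colon G\to\langle g\rangle$, which means that $\pi(x)x_0$ is a point of $\langle g\rangle x_0$ closest to $xx_0$. Since $\langle g\rangle x_0$ is a quasi-geodesic, there is $L$ such that
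\begin{equation}\label{eq:lip}
d(\pi(x),\pi(y))\leq L\,d_X(xx_0,yx_0)+L\qquad\text{for all }x,y\in G.
\end{equation}
In particular $\pi$ is coarsely Lipschitz for $d$.

\begin{defn}[\cite{GS21,GS23}]
Let $f\colon\mathbb R^+\to\mathbb R^+$ be non-decreasing and diverging. The element $g$ is \emph{$f$-divergent} if there is $\theta$ such that, whenever $d(\pi(x),\pi(y))\geq\theta$, every path from $x$ to $y$ that avoids the $s$-neighbourhood of $\langle g\rangle$ has length at least $f(s)$.
\end{defn}

From now on $g$ is $f$-divergent.

\subsection{WPD elements and projections}
The next lemma is known, compare \cite[Lemma 3.8]{GS21}, and we include the proof.

\begin{lemma}
The element $g$ is WPD: for each $\kappa>0$ there is $N$ such that only finitely many $a\in G$ move both $x_0$ and $g^Nx_0$ by less than $\kappa$.
\end{lemma}

\begin{proof}
Choose $N$ with $d(1,g^N)\geq\theta+2L\kappa+2L$, and $s$ with $f(s)>d(1,g^N)$. For $a$ as in the statement, \eqref{eq:lip} puts $\pi(a)$ and $\pi(ag^N)$ within $L\kappa+L$ of $1$ and $g^N$ respectively. So a geodesic from $a$ to $ag^N$, being shorter than $f(s)$, meets the $s$-neighbourhood of $\langle g\rangle$. Thus $a$ is boundedly close to some $g^j=\pi(g^j)$, which is boundedly close to $\pi(a)$, and hence to $1$.
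\end{proof}

Hence $g$ lies in a maximal virtually cyclic subgroup $E$ \cite[Lemma 6.5]{DGO17}. By a \emph{coset} we always mean a left coset of $E$. Closest-point projections in $X$ between distinct cosets satisfy the projection axioms \cite{BBF15,DGO17}, and \cite[Theorem 4.1 and Lemma 4.13]{BBFS19} perturbs them by a bounded amount to give the following; see also \cite[Lemma 3.9]{GS21}.

\begin{thm}[Strong Behrstock inequality]\label{thm:BBFS}
There are $B\geq1$ and, for all distinct cosets $Y,Z$, a non-empty set $\pi_Y(Z)\subseteq Y$ of diameter at most $B$, with the following properties. We have $\pi_{aY}(aZ)=a\pi_Y(Z)$ for all $a\in G$. For $x\notin E$, the set $\pi_E(xE)$ lies within $B$ of $\pi(x)$. For distinct cosets $W,Y,Z$,
\[
\diam\big(\pi_Y(W)\cup\pi_Y(Z)\big)>B\implies \pi_Z(W)=\pi_Z(Y).
\]
\end{thm}

For $x\in G$ set $\pi_Y(x)=\pi_Y(xE)$ if $x\notin Y$, and $\pi_Y(x)=\{x\}$ if $x\in Y$. Write $d_Y(x,y)=\diam(\pi_Y(x)\cup\pi_Y(y))$, where $x$ or $y$ may also be a coset other than $Y$. After enlarging $B$, we have:
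\begin{enumerate}
\item[(P1)] $d_Y$ satisfies the triangle inequality, agrees with $d$ on $Y$, and $d_{aY}(ax,ay)=d_Y(x,y)$.
\item[(P2)] If $d(x,y)\leq1$ then $d_Y(x,y)\leq B$.
\item[(P3)] If $Y\neq Z$ and $d_Y(x,Z)>B$, then $\pi_Z(x)=\pi_Z(Y)$.
\item[(P4)] If $d_Y(x,y)>B$, every path from $x$ to $y$ that avoids the $s$-neighbourhood of $Y$ has length at least $f(s)$.
\end{enumerate}
Indeed, $\pi_E$ is boundedly close to $\pi$, which gives (P2) and (P4) after translating. Property (P3) is vacuous if $x\in Z$, holds by definition if $x\in Y$, and is Theorem \ref{thm:BBFS} otherwise.

\begin{notation}
We fix a threshold $T>5B$ and write
\[
\cH(x,y)=\{Y: d_Y(x,y)\geq T\},\qquad h(x,y)=|\cH(x,y)|.
\]
\end{notation}

\section{Statements of main results}\label{sec:statements}

\subsection{Assumptions on Markov chains}
We write $w_n^p$ for the position at time $n$ of a Markov chain on $G$ started at $p$. The following is a standing assumption in \cite{GS23}, and it holds for the random walks of Theorem \ref{thm:intro}.

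\begin{Assumpt}\label{assump}
\textbf{(Bounded jumps)} There is $K\geq1$ such that each step has length at most $K$.
\textbf{(Irreducibility)} For each $u\in G$ there are $\epsilon_u,K_u>0$ such that, for each $v\in G$, we have $\PP[w_k^v=vu]\geq\epsilon_u$ for some $k\leq K_u$.
\end{Assumpt}

The two conditions mentioned in the introduction are these.

\smallskip\noindent\textbf{(Progress)} There are $\epsilon\in(0,1)$ and $C_0>0$ such that, for all $p$ and $n$,
\[
\PP\big[h(p,w_n^p)\geq\epsilon n\big]\geq1-C_0e^{-n/C_0}.
\]
\textbf{(Small overlap)} There is $C_1>0$ such that, for all $o,p,n$ and $t\geq0$,
\[
\PP\big[|\cH(o,p)\cap\cH(p,w_n^p)|>t\big]\leq C_1e^{-t/C_1}.
\]

\begin{remark}
The hypotheses of \cite[Theorem 3.3]{GS23} are these two conditions for all large $T$, whereas we use only one value of $T$. Moving the projections by a bounded amount, or measuring diameters in $X$, replaces $\cH(x,y)$ by a set squeezed between two sets of the same kind with comparable thresholds. So validity for all large $T$ does not depend on such conventions.
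\end{remark}

\subsection{Main results}

\begin{thm}[{\cite[Theorem 3.3]{GS23}}]\label{thm:main}
Let $g\in G$ be $f$-divergent. Let $(w_n^p)$, $(z_n^p)$ be independent copies of a Markov chain with bounded jumps, progress and small overlap. For each $\delta\in(0,1)$ there is $C>0$ such that, for all $p$ and $n$,
\[
\PP\big[\dive(w_n^p,z_n^p,p,\delta)>nf(n/C)/C\big]\geq1-Ce^{-n/C}.
\]
\end{thm}

The next two propositions supply the hypotheses.

\begin{prop}\label{prop:progress}
Under Assumption \ref{assump}, small overlap implies progress.
\end{prop}

\begin{prop}\label{prop:walks}
A random walk whose driving measure has finite support generating $G$ as a semigroup has small overlap.
\end{prop}

Theorem \ref{thm:intro} follows from these three statements. So does the bound for the other class of chains treated in \cite{GS23}, namely those satisfying Assumption \ref{assump} and the conclusion of \cite[Proposition 5.1]{GS21}. That conclusion is a uniform exponential tail bound, for large $T$, on the sum over $Y\in\cH(o,p)$ of the distances between the projections of $p$ and $w_n^p$ to $Y$. Each coset in $\cH(o,p)\cap\cH(p,w_n^p)$ contributes at least $T$ to the sum, so these chains have small overlap.

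\subsection{Some more set up}
The first lemma says that the sets $\cH(x,y)$ behave like geodesics in a tree. Parts (b) and (c) are versions of facts from \cite[Sections 2 and 3]{BBFS19}.

\begin{lemma}\label{lem:tree}
Let $o,x,y,z\in G$.
\begin{enumerate}
\item[(a)] At most one coset $Y$ has $d_Y(x,y)>2B$, $d_Y(x,z)>2B$ and $\pi_Y(y)\neq\pi_Y(z)$.
\item[(b)] All but at most two cosets of $\cH(x,z)$ lie in $\cH(x,y)\cup\cH(y,z)$.
\item[(c)] One of $\cH(x,o)\cap\cH(x,y)$ and $\cH(x,o)\cap\cH(x,z)$ contains the other.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\neq Z$. By (P3), one of $d_Z(x,Y)$ and $d_Y(x,Z)$ is at most $B$. Suppose it is the first. If $d_Z(x,v)>2B$ then $d_Z(v,Y)>B$, so that $\pi_Y(v)=\pi_Y(Z)$. Thus, after possibly exchanging $Y$ and $Z$,
\begin{equation}\label{eq:const}
\pi_Y\text{ is constant on }\{v\in G: d_Z(x,v)>2B\}.
\end{equation}
This proves (a). For (b), an exceptional coset $Y$ has $\pi_Y(y)\neq\pi_Y(x),\pi_Y(z)$. It also has $d_Y(x,y)>2B$ or $d_Y(z,y)>2B$, and by (a) each alternative occurs for at most one exceptional coset. For (c), suppose that $Y$ lies only in the first set and $Z$ only in the second. By symmetry we may assume \eqref{eq:const}. Then $\pi_Y(z)=\pi_Y(o)$, so $Y$ lies in the second set after all.
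\end{proof}

Next we show that a path crosses the cosets one at a time.

\begin{lemma}\label{lem:cross}
A path $\alpha$ from $x$ to $y$ has pairwise disjoint subpaths $\alpha_Y$, for $Y\in\cH(x,y)$, such that $d_Y(x,\cdot)\leq5B$ on $\alpha_Y$ and the endpoints of $\alpha_Y$ are more than $B$ apart for $d_Y$. In particular $h(x,y)\leq d(x,y)$.
\end{lemma}

\begin{proof}
End $\alpha_Y$ at the first vertex where $d_Y(x,\cdot)>4B$, and start it just after the last earlier vertex where $d_Y(x,\cdot)\leq2B$. By (P2) we have $2B<d_Y(x,\cdot)\leq5B$ on $\alpha_Y$, and $d_Y(x,\cdot)\leq3B$ at its initial vertex. Since $T>5B$, each vertex $z$ of $\alpha_Y$ has $\pi_Y(z)\neq\pi_Y(y)$. So the subpaths are disjoint by Lemma \ref{lem:tree}(a). Each contains an edge, which gives the last claim.
\end{proof}

\section{Probabilistic arguments}\label{sec:probability}

\subsection{Proof of Proposition \ref{prop:progress}}
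By Lemma \ref{lem:tree}(b), the symmetric difference of $\cH(x,y)$ and $\cH(y,z)$ lies in $\cH(x,z)$ up to four cosets. Hence
\begin{align}
h(x,z)&\leq h(x,y)+h(y,z)+2,\label{eq:upper}\\
h(x,z)&\geq h(x,y)+h(y,z)-2|\cH(x,y)\cap\cH(y,z)|-4.\label{eq:lower}
\end{align}
We also need to know that $h$ takes large values. This is the usual local-to-global argument, as in \cite[Lemma 2.4]{BBFS19}.

\begin{lemma}\label{lem:unbounded}
The function $h(1,\cdot)$ is unbounded.
\end{lemma}

\begin{proof}
Pick $a\notin E$ and set $Y_i=(g^ka)^iE$. Consecutive $Y_i$ are distinct, and for large $k$ we have $d_{Y_i}(Y_{i-1},Y_{i+1})=d_E(a^{-1}E,g^kaE)\geq T$. By (P3) and induction, $\pi_{Y_i}(x)=\pi_{Y_i}(Y_{i-1})$ for all $x\in Y_0$ and $i\geq1$. In particular $\pi_{Y_i}$ is constant on $Y_0$, so $Y_i\neq Y_0$, and by translating all the $Y_i$ are distinct. Symmetrically, $\pi_{Y_i}(y)=\pi_{Y_i}(Y_{i+1})$ for $y\in Y_{N+1}$ and $i\leq N$. So $Y_1,\dots,Y_N\in\cH(1,y)$.
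\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:progress}]
Small overlap bounds $\EE|\cH(o,p)\cap\cH(p,w_n^p)|$ uniformly. So by \eqref{eq:lower} there is $M>0$ such that, for all $o,p,n$,
\begin{equation}\label{eq:drift}
\EE\,h(o,w_n^p)\geq h(o,p)+\EE\,h(p,w_n^p)-M.
\end{equation}

Let $N=3M+2$, choose $u$ with $h(1,u)\geq2N+2$, and let $\tau$ be the first time at which $h(p,w_\tau^p)\geq N$. By \eqref{eq:upper}, if $h(p,v)<N$ then $h(p,vu)\geq N$. By irreducibility, if $\tau$ has not yet occurred, it therefore occurs in the next $K_u$ steps with conditional probability at least $\epsilon_u$. So there is $m\geq1$, independent of $p$, with $\PP[\tau\leq m]\geq1/2$. Restarting the chain at time $\tau$ and using \eqref{eq:drift}, we get
\[
\EE\,h(p,w_m^p)\geq(N-M)\,\PP[\tau\leq m]\geq M+1\qquad\text{for all }p.
\]

Substituting this into \eqref{eq:drift} shows that $h(p,w_{jm}^p)-j$, for $j\geq 0$, is a submartingale. It starts at $0$, and by \eqref{eq:upper} and Lemma \ref{lem:cross} its increments are at most $Km+3$ in absolute value. Azuma's inequality \cite{Azu67} gives
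\[
\PP\big[h(p,w_{jm}^p)\leq j/2\big]\leq\exp\big(-j/(8(Km+3)^2)\big).
\]
Finally, $h(p,w_n^p)\geq h(p,w_{jm}^p)-Km-2$ for $j=\lfloor n/m\rfloor$. So progress holds with $\epsilon=1/(4m)$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:walks}}
By equivariance we may take $p=1$, and we write $w_k=w_k^1$. Since the action is non-elementary, $G$ is non-amenable. Kesten's estimate (\cite{Kes59,Day64}, see also \cite[Lemma 2.8]{GS21}) then gives $A>0$ and $\rho<1$ with $\PP[w_k=a]\leq A\rho^k$ for all $a$ and $k$. We first pass from elements to cosets.

\begin{lemma}\label{lem:kesten}
There is $A'$ such that $\PP[w_kZ=Y]\leq A'(k+1)\rho^k$ for all $k$ and all cosets $Y,Z$.
\end{lemma}

\begin{proof}
For $Z=bE$, the set $\{a:aZ=Y\}$ is a union of $[E:\langle g\rangle]$ sets of the form $c\langle g\rangle b^{-1}$. The stable length $\lambda=\lim_j d(1,g^j)/j$ is positive and conjugation invariant, so $d(cg^ib^{-1},cg^jb^{-1})\geq\lambda|i-j|$. Each of these sets therefore has at most $2Kk/\lambda+1$ points within distance $Kk$ of $1$.
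\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:walks}]
Fix $o$, $n$ and an integer $t\geq0$. For $0\leq k<n$ let
\[
\Delta_k=\cH(w_k,w_n)\setminus\cH(w_{k+1},w_n).
\]
These sets cover $\cH(1,w_n)$, because $\cH(w_n,w_n)$ is empty. By Lemmas \ref{lem:tree}(b) and \ref{lem:cross}, $|\Delta_k|\leq K+2$. Moreover $w_k^{-1}\Delta_k$ depends only on the increments after time $k$, so it is independent of $w_k$. Conditioning on it, Lemma \ref{lem:kesten} gives
\begin{equation}\label{eq:delta}
\PP[Y\in\Delta_k]\leq(K+2)A'(k+1)\rho^k\qquad\text{for every coset }Y.
\end{equation}

By Lemma \ref{lem:tree}(c), the finite sets $\cH(o,1)\cap\cH(1,y)$, for $y\in G$, are nested. So there is a deterministic set $\mathcal A$ of $t+1$ cosets contained in all those that have more than $t$ elements. The sets $\Delta_k$ with $k<j:=\lfloor t/(K+2)\rfloor$ cover at most $t$ cosets. Hence, if $|\cH(o,1)\cap\cH(1,w_n)|>t$, then $\mathcal A$ meets $\Delta_k$ for some $k\geq j$. By \eqref{eq:delta}, this has probability at most
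\[
(t+1)(K+2)A'\sum_{k\geq j}(k+1)\rho^k,
\]
which decays exponentially in $t$ and does not depend on $o$ or $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:main_proof}

The following lemma says that when two distant paths cross the same coset, starting from the same side, one of them pays for it.

\begin{lemma}\label{lem:two_paths}
Let $\alpha$ be a path from $x$ to $y$ and $\beta$ a path from $x'$ to $y'$, with $d(\alpha,\beta)\geq4Ts$ for some $s\geq1$. Let $\mathcal F=\big(\cH(x,y)\cap\cH(x',y')\big)\setminus\cH(x,x')$. Then
\[
\ell(\alpha)+\ell(\beta)\geq|\mathcal F|\,f(s).
\]
\end{lemma}

\begin{proof}
Let $Y\in\mathcal F$, and let $\alpha_Y$, $\beta_Y$ be given by Lemma \ref{lem:cross}. Suppose that $a\in\alpha_Y$ and $b\in\beta_Y$ are within $s$ of points $a',b'\in Y$. Since $d_Y(a,b)\leq5B+T+5B$, properties (P1) and (P2) give
\[
d(a,b)\leq2s+d_Y(a',b')\leq2s+2Bs+10B+T<4Ts,
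\]
a contradiction. So one of $\alpha_Y$, $\beta_Y$ avoids the $s$-neighbourhood of $Y$, and by (P4) it has length at least $f(s)$. The $\alpha_Y$ are disjoint, as are the $\beta_Y$, so we can sum over $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We omit the superscript $p$. Let $\epsilon$ be the progress constant and let $m=\lfloor\delta\epsilon n/(2K)\rfloor\leq n$. Consider the five events
\begin{gather*}
h(p,w_n)\geq\epsilon n,\qquad h(p,z_n)\geq\epsilon n,\qquad h(p,w_m)\geq\epsilon m,\\
|\cH(p,w_m)\cap\cH(w_m,w_n)|\leq\epsilon m/4,\qquad|\cH(w_m,p)\cap\cH(p,z_n)|\leq\epsilon m/4.
\end{gather*}
Each fails with probability exponentially small in $n$, uniformly in $p$. For the first three this is progress. For the last two it is small overlap, applied after conditioning on $w_m$, using the Markov property for one and independence for the other. Suppose that all five hold.

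Let $\alpha$ be a path from $z_n$ to $w_n$ avoiding $B(p,\delta r)$, where $r=d(p,\{w_n,z_n\})$, and let $\beta$ be a geodesic from $p$ to $w_m$. We have $r\geq\epsilon n$ by Lemma \ref{lem:cross}, and $\ell(\beta)\leq Km\leq\delta\epsilon n/2$. So $d(\alpha,\beta)\geq4Ts$ for $s=\delta\epsilon n/(8T)$.

At least $\epsilon m/2$ cosets of $\cH(p,w_m)$ lie in neither $\cH(p,z_n)$ nor $\cH(w_n,w_m)$. By two applications of Lemma \ref{lem:tree}(b), all but at most four of them lie in $\cH(z_n,w_n)$. Since $f$ diverges, for large $n$ Lemma \ref{lem:two_paths} yields
\[
\ell(\alpha)\geq(\epsilon m/2-4)f(s)-Km\geq\epsilon mf(s)/4>0.
\]
This bounds $\dive(w_n,z_n,p,\delta)$ from below. Both $m$ and $s$ grow linearly in $n$ and $f$ is non-decreasing, so the theorem holds for large $C$ and large $n$. Enlarging $C$ makes it vacuous for the remaining $n$.
\end{proof}

It remains to insert the known examples. For the four families in Corollary \ref{cor:intro} we follow \cite{GS23} and claim no simplification.

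\begin{proof}[Proof of Corollary \ref{cor:intro}]
We take $\varphi(n)=nf(n/C)/C$, so we need elements that are $f$-divergent for suitable $f$.

An acylindrically hyperbolic group has a non-elementary action with a loxodromic WPD element. For such an element (P1)--(P3) hold, hence so does Lemma \ref{lem:cross}. If $E\in\cH(x,y)$ and $d(x,y)\leq l$, then $x^{-1}E$ belongs to the finite set $\bigcup_{d(1,u)\leq l}\cH(1,u)$. So $d(x,E)$ is bounded in terms of $l$, and the element is $f$-divergent for some diverging $f$.

In the relatively hyperbolic case one can take $f$ exponential \cite[Lemma 3.5]{GS21}, and the divergence is exponential \cite[Theorem 1.3]{Sis12}.

The other three families have quadratic divergence, as recalled in the introduction. They are hierarchically hyperbolic groups acting non-elementarily on the top-level hyperbolic space $X$ \cite{BHS17,BHS19,HRSS22}. We recall why a loxodromic $g$ is then $f$-divergent for a linear $f$, following \cite[Proposition 5.9]{Sis17} and \cite[Lemma 2.6]{GS23}. The hierarchy provides uniformly coarsely Lipschitz pseudo-distances $D_U$ on $G$, one of which is the distance in $X$. For each other $U$ there is a point $\rho_U\in X$ such that $D_U(x,y)$ is uniformly bounded unless geodesics from $xx_0$ to $yx_0$ pass uniformly close to $\rho_U$. Also, for each large threshold, $d(x,y)$ agrees up to multiplicative and additive errors with the sum of those $D_U(x,y)$ that exceed the threshold \cite{BHS19}.

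Let $\pi(x)$ and $\pi(y)$ be far apart. We claim that $D_U(x,\pi(x))\leq D_U(x,y)+O(1)$ for all $U$. At the top level this is hyperbolicity. Otherwise we may assume that $\rho_U$ is close to $[xx_0,\pi(x)x_0]$. Let $q\in\langle g\rangle$ be a large fixed number of steps from $\pi(x)$ towards $\pi(y)$. Then $[qx_0,yx_0]$ is far from $\rho_U$, so $D_U(\pi(x),y)\leq D_U(\pi(x),q)+D_U(q,y)=O(1)$, proving the claim. Summing over $U$ bounds $d(x,\pi(x))$ linearly in $d(x,y)$, as required.

Finally, tame chains satisfy Assumption \ref{assump}. By \cite[Section 4 and Proposition 5.1]{GS21}, they have small overlap for the element above in the relatively hyperbolic case, and for a loxodromic element of the Bass--Serre tree in the graph manifold case. The top-level space of \cite{HRSS22} is equivariantly quasi-isometric to that tree, so the latter element is $f$-divergent for a linear $f$. Proposition \ref{prop:progress} and Theorem \ref{thm:main} now apply.
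\end{proof}

\begin{thebibliography}{GHPS25}

\bibitem[Azu67]{Azu67} K.~Azuma, Weighted sums of certain dependent random variables, \emph{T\^ohoku Math. J.} 19 (1967).

\bibitem[BBF15]{BBF15} M.~Bestvina, K.~Bromberg and K.~Fujiwara, Constructing group actions on quasi-trees and applications to mapping class groups, \emph{Publ. Math. IH\'ES} 122 (2015).

\bibitem[BBFS19]{BBFS19} M.~Bestvina, K.~Bromberg, K.~Fujiwara and A.~Sisto, Acylindrical actions on projection complexes, \emph{Enseign. Math.} 65 (2019). Numbering as in arXiv:1711.08722.

\bibitem[BC12]{BC12} J.~Behrstock and R.~Charney, Divergence and quasimorphisms of right-angled Artin groups, \emph{Math. Ann.} 352 (2012).

\bibitem[Beh06]{Beh06} J.~Behrstock, Asymptotic geometry of the mapping class group and Teichm\"uller space, \emph{Geom. Topol.} 10 (2006).

\bibitem[BHS17]{BHS17} J.~Behrstock, M.~Hagen and A.~Sisto, Hierarchically hyperbolic spaces I: curve complexes for cubical groups, \emph{Geom. Topol.} 21 (2017).

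\bibitem[BHS19]{BHS19} J.~Behrstock, M.~Hagen and A.~Sisto, Hierarchically hyperbolic spaces II: combination theorems and the distance formula, \emph{Pacific J. Math.} 299 (2019).

\bibitem[CCHR23]{CCHR23} K.~Chawla, I.~Choi, V.~He and K.~Rafi, Random walks on groups and superlinear divergent geodesics, arXiv:2310.18506.

\bibitem[Day64]{Day64} M.~M.~Day, Convolutions, means, and spectra, \emph{Illinois J. Math.} 8 (1964).

\bibitem[DGO17]{DGO17} F.~Dahmani, V.~Guirardel and D.~Osin, Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces, \emph{Mem. Amer. Math. Soc.} 245 (2017).

\bibitem[DR09]{DR09} M.~Duchin and K.~Rafi, Divergence of geodesics in Teichm\"uller space and the mapping class group, \emph{Geom. Funct. Anal.} 19 (2009).

\bibitem[DY26]{DY26} L.~Ding and W.~Yang, Growth gaps and exponential genericity in acylindrically hyperbolic groups, arXiv:2607.25578.

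\bibitem[Ger94a]{Ger94a} S.~M.~Gersten, Quadratic divergence of geodesics in CAT(0) spaces, \emph{Geom. Funct. Anal.} 4 (1994).

\bibitem[Ger94b]{Ger94b} S.~M.~Gersten, Divergence in 3-manifold groups, \emph{Geom. Funct. Anal.} 4 (1994).

\bibitem[GHPS25]{GHPS25} A.~Goldsborough, M.~Hagen, H.~Petyt and A.~Sisto, Induced quasi-isometries of hyperbolic spaces, Markov chains, and acylindrical hyperbolicity (with an appendix by J.~Russell), \emph{Groups Geom. Dyn.} (2025), doi:10.4171/GGD/873.

\bibitem[Gou22]{Gou22} S.~Gou\"ezel, Exponential bounds for random walks on hyperbolic spaces without moment conditions, \emph{Tunis. J. Math.} 4 (2022).

\bibitem[Gro93]{Gro93} M.~Gromov, \emph{Asymptotic invariants of infinite groups}, London Math. Soc. Lecture Note Ser. 182, 1993.

\bibitem[GS21]{GS21} A.~Goldsborough and A.~Sisto, Markov chains on hyperbolic-like groups and quasi-isometries, arXiv:2111.09837.

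\bibitem[GS23]{GS23} A.~Goldsborough and A.~Sisto, Random divergence of groups, arXiv:2303.09943.

\bibitem[HRSS22]{HRSS22} M.~Hagen, J.~Russell, A.~Sisto and D.~Spriano, Equivariant hierarchically hyperbolic structures for 3-manifold groups via quasimorphisms, arXiv:2206.12244.

\bibitem[Kes59]{Kes59} H.~Kesten, Full Banach mean values on countable groups, \emph{Math. Scand.} 7 (1959).

\bibitem[MS20]{MS20} P.~Mathieu and A.~Sisto, Deviation inequalities for random walks, \emph{Duke Math. J.} 169 (2020).

\bibitem[MT18]{MT18} J.~Maher and G.~Tiozzo, Random walks on weakly hyperbolic groups, \emph{J. Reine Angew. Math.} 742 (2018).

\bibitem[Sis12]{Sis12} A.~Sisto, On metric relative hyperbolicity, arXiv:1210.8081.

\bibitem[Sis17]{Sis17} A.~Sisto, Tracking rates of random walks, \emph{Israel J. Math.} 220 (2017).

\end{thebibliography}

\end{document}
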